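\documentclass{amsart}
\usepackage{amssymb}
\title[Dense Linear Groups of Homeomorphisms]{Density of Certain Linear Groups in the Homeomorphism Group of the Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PSL}{\mathrm{PSL}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\begin{document}
\begin{abstract}
Let $\Gamma$ be a finitely generated Zariski dense subgroup of a simple algebraic group of adjoint type in characteristic zero. We show that $\Gamma$ is isomorphic to a dense subgroup of the group of all homeomorphisms of the Cantor set if and only if it satisfies no mixed identity. In particular $\PSL_n(\ZZ)$ has such an embedding for every $n\geq 2$, and so has every torsion free irreducible lattice in a connected centre free semisimple Lie group without compact factors.

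It follows that a finitely generated linear group in characteristic zero either is virtually solvable or has a subgroup of finite index which maps onto a dense group of homeomorphisms of the Cantor set.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be the Cantor set and $\Homeo(X)$ its group of homeomorphisms, with the topology of uniform convergence. A subgroup $\Gamma$ is dense exactly if, for any two partitions $A_1,\ldots,A_m$ and $B_1,\ldots,B_m$ of $X$ into non-empty clopen sets, there is $\gamma\in\Gamma$ with
\[ \gamma A_i=B_i,\qquad i=1,\ldots,m. \]
Thompson's group $V$ is the classical example. Kechris and Rosendal \cite{KR} studied dense subgroups on two generators.

The question which countable groups are dense in a given large automorphism group has been answered in many cases by inductive constructions. Hull and Osin \cite{HO} embedded the countable acylindrically hyperbolic groups with trivial finite radical densely in the infinite symmetric group. Fima, Moon and Stalder \cite{FMS} embedded many groups acting on trees densely in the automorphism group of the random graph. These results do not reach lattices of higher rank, whose actions on hyperbolic spaces are elementary \cite{Haettel}.

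The familiar compact spaces for such a lattice are the flag manifolds. Bekka, Cowling and de~la~Harpe \cite{BCH} used them to extend the theorem of Powers \cite{Powers} on the simplicity of reduced $C^{\ast}$-algebras to $\PSL_n(\ZZ)$. For $n\geq3$ the action on projective space is far from the flexibility considered here. Since any two hyperplanes meet, it is not even \emph{extremely proximal}: not every proper closed set can be moved into every non-empty open set. Accordingly, Ozawa \cite{Ozawa} proves selflessness for groups with a topologically free extremely proximal minimal action, and treats the Zariski dense subgroups of $\PSL_n(\mathbb{R})$ by a separate combinatorial property. Amrutam, Klisse and Pagliero \cite{AKP} verify a variant of Powers' property for discrete Zariski dense groups of projective transformations, using sets of alternating products in place of subsets of a boundary. We know of no published dense embedding of a higher rank lattice in $\Homeo(X)$.

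We shall show that such embeddings exist, and determine for which Zariski dense groups they do. A \emph{mixed identity} of $\Gamma$ is a non-trivial element of $\Gamma\ast\langle z\rangle$ which becomes trivial whenever an element of $\Gamma$ is substituted for $z$. Our result, Theorem~\ref{thm:main}, is:

\emph{A finitely generated Zariski dense subgroup of a simple algebraic group of adjoint type in characteristic zero embeds densely in $\Homeo(X)$ if and only if it has no mixed identity.}

The condition always holds in types $A$, $D$ and $E$, and it holds for torsion free groups in every type. It fails for $\mathrm{PSp}_{2n}(\ZZ)$, $n\geq 2$. We do not treat positive characteristic.

The Cantor set will be a subshift of $\{0,1\}^\Gamma$. At each step we take two partitions, choose $t\in\Gamma$, and discard the configurations on whose orbit $t$ does not carry the one partition to the other. This imposes an equation at every point of the group, and the difficulty is to show that some configuration is left. Each equation compares two windows. We choose one of the two to be rewritten, in such a way that rewritten windows do not overlap and no circular dependence arises. Sections 2 to 4 carry this out for any group having enough elements which are free from certain infinite sets. Sections 5 and 6 provide these elements in linear groups.

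Several of the tools are borrowed. The choice of windows is a system of two-literal clauses, which we solve by the usual closure under implications \cite{EIS}, \cite{APT}. Choosing infinitely many ping-pong players in succession goes back to Margulis and Soifer \cite{MS}. To keep room for the next player we use Guivarc'h's regularity theorem for stationary measures \cite{Guivarch}, \cite{BQ}. The exceptional elements of Section~6 and their role in mixed identities are known from the work of Tomanov \cite{Tomanov} and Gordeev \cite{Gordeev}. For transversality in ping-pong arguments compare also \cite{JTT}.

\section{Paths}
Throughout, $\Gamma$ is a countable group. In this section we formulate the freeness we need and express it in terms of paths.

Let $1\in S\subset\Gamma$. A \emph{reduced word} over $S$ of length $r\geq0$ is a formal expression
\[ s_0z^{\eps_1}s_1\cdots z^{\eps_r}s_r,\qquad s_i\in S,\ \eps_i=\pm1, \]
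in which $s_i\neq1$ whenever $0<i<r$ and $\eps_{i+1}=-\eps_i$. Its \emph{value} at $t\in\Gamma$ is obtained by substituting $t$ for $z$.

A \emph{thin family} is a collection of subsets of $\Gamma$, called thin sets, with the following properties. It contains $\{1\}$. It is stable under passing to subsets, and under $S\mapsto KSK$ for finite $K$. Finally, each thin set $S\ni1$ has a \emph{partner}, that is, an element $t\in\Gamma$ such that:
\begin{itemize}
\item[(P1)] no reduced word over $S$ of positive length has the value $1$ at $t$;
\item[(P2)] each element of $\Gamma$ is the value at $t$ of only finitely many reduced words over $S$;
\item[(P3)] the set of values at $t$ of all reduced words over $S$ is thin.
\end{itemize}
Until the end of Section~4 we assume that $\Gamma$ has a thin family.

\begin{lem}\label{lem:normal}
If $S\ni 1$ is thin and $\gamma\neq1$, then $S$ has a partner in the normal closure of $\gamma$.
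\end{lem}
\begin{proof}
The set $S'=S\cup\{\gamma,\gamma^{-1}\}$ is thin. Let $t$ be a partner of it. The substitution $z\mapsto z\gamma z^{-1}z^{-1}\gamma z$ maps reduced words over $S$ injectively to reduced words over $S'$, and it multiplies the length by four. Hence $(t\gamma t^{-1})(t^{-1}\gamma t)$ is a partner of $S$.
\end{proof}

Let finite symmetric sets $\{1\}=K_0\subset K_1\subset\ldots\subset K_N$ and elements $t_1,\ldots,t_N$ of $\Gamma$ be given. An \emph{end} is a triple $v=(g,n,\eps)$ with $g\in\Gamma$, $1\leq n\leq N$ and $\eps=\pm1$. We call $g_v=g$ its \emph{position} and $\ell(v)=n$ its \emph{level}. The opposite end is
\[ \bar v=(gt_n^{\eps},n,-\eps), \]
and $\{v,\bar v\}$ is an \emph{edge}. The group acts on ends by left translation of the position. We write
\[ u\to v\quad\text{if}\quad g_u^{-1}g_{\bar v}\in K_{\max(\ell(u),\ell(v))}. \]
Then $u\to v$ is equivalent to $\bar v\to\bar u$, and for each $v$ there are only finitely many $u$ with $u\to v$.

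A \emph{path} is a sequence $v_1\to\ldots\to v_r$, $r\geq1$, of ends lying on pairwise distinct edges. It leads from $g_{\bar v_1}$ to $g_{v_r}$, and its level is the largest $\ell(v_i)$. Let $W_n$ consist of $1$ and of the elements $g_{\bar v_1}^{-1}g_{v_r}$ for all paths of level at most $n$. This set depends only on the data with index at most $n$, and $W_0=\{1\}$. We call the data a \emph{tower} of height $N$ if, for $1\leq n\leq N$, the set
\[ S_n=K_nW_{n-1}K_n \]
is thin and $t_n$ is a partner of it.

\begin{lem}\label{lem:paths}
In a tower the following hold.
\begin{itemize}
\item[(i)] $W_N$ is thin.
\item[(ii)] There are only finitely many paths between two given elements of $\Gamma$.
\item[(iii)] No path $v_1\to\ldots\to v_r$ satisfies $v_r\to v_1$.
\item[(iv)] If a path satisfies $u\to v_1$ and $v_r\to\bar u$ for some end $u$, then its level is less than $\ell(u)$.
\end{itemize}
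\end{lem}
\begin{proof}
Take a path of level $n$ and elements $h\in g_{\bar v_1}K_n$, $h'\in g_{v_r}K_n$. Crossing an edge from $\bar v$ to $v=(g,n,\eps)$ multiplies the position on the right by $t_n^{-\eps}$. The parts of the path before, between and after its edges of level $n$ are empty or are paths of lower level. So $h^{-1}h'$ is the value at $t_n$ of a word over $S_n$ with one letter $z^{\pm1}$ for each edge of level $n$. This word is reduced, since two consecutive letters of opposite sign with coefficient $1$ between them would come from the same edge.

Now (i) follows from (P3). By (P1) we have $h\neq h'$. Taking $h=h'=g_{\bar v_1}$ we obtain (iii). If in (iv) the level of the path were at least $\ell(u)$, we could take $h=h'=g_u$.

We prove (ii) for paths of level $n$ by induction on $n$. By (P2) there are finitely many possibilities for the word, hence for the sequence of ends of level $n$. Each of the remaining parts is then a path of lower level whose initial and final points lie in given finite sets.
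\end{proof}

A set of ends is \emph{consistent} if it contains at most one end of each edge. By (iii) the relation $\to$ has no cycle in a consistent set. Therefore every sequence $v_1\to\ldots\to v_r$ in such a set is a path.

\section{Orientations}
We now select one end of each edge. Suppose that we are given a tower and, for each $n\leq N$, a finite set $E_n\subset\Gamma$ containing $1$ and a finite set $U_n$ of ends of level less than $n$. Two distinct ends are \emph{in conflict} in the following two cases:
\begin{itemize}
\item[(a)] they are ends $u,v$ of the same level $n$, and $g_uE_n\cap g_vE_n\neq\emptyset$;
\item[(b)] one of them is an end $v$ of level $n$, and the other is $g_v\bar u$ with $u\in U_n$.
\end{itemize}
An \emph{$n$-orientation} is a set of ends of level at most $n$ which contains exactly one end of each edge of level at most $n$, and no two ends in conflict. Translates of orientations are orientations, and so are their restrictions to lower levels. In an orientation $\omega$ the sets $g_vE_n$, for the ends $v\in\omega$ of level $n$, are pairwise disjoint, and $g_vU_n\subset\omega$ for each such $v$. In this section we assume, for all $n\leq N$:
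\begin{equation}\label{eq:O}
\begin{split}
&K_n\supset E_nE_n^{-1}\cup\{g_{\bar u}:u\in U_n\},\\
&U_n\text{ is contained in an $(n-1)$-orientation.}
\end{split}
\end{equation}

Write $u\Rightarrow v$ if $u$ is in conflict with $\bar v$. This is equivalent to $\bar v\Rightarrow\bar u$, and by \eqref{eq:O} it implies $u\to v$. A set of ends is \emph{closed} if it is closed under $\Rightarrow$. We denote by $\langle u\rangle$ the smallest closed set containing $u$. The $N$-orientations are exactly the closed consistent sets which meet every edge.

\begin{lem}\label{lem:extend}
If $c$ is closed and consistent and contains neither $u$ nor $\bar u$, then $c\cup\langle u\rangle$ is closed and consistent. Every closed consistent set is contained in an $N$-orientation.
\end{lem}
\begin{proof}
First we show that $\langle u\rangle$ is consistent. If it contained $w$ and $\bar w$, there would be chains of implications from $u$ to $w$ and from $w$ to $\bar u$. So it suffices to exclude chains of the form
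\[ v_0\Rightarrow v_1\Rightarrow\ldots\Rightarrow v_r\Rightarrow\bar v_0. \]
Take a shortest one. No end is in conflict with itself, so $r\geq1$. By minimality $v_1,\ldots,v_r$ lie on distinct edges. By Lemma~\ref{lem:paths}(iv) their levels are less than $n=\ell(v_0)$. Hence the first and the last implication come from (b), and both $v_1$ and $\bar v_r$ belong to $g_{v_0}U_n$. This set lies in an $(n-1)$-orientation, which must then contain $v_2,\ldots,v_r$ as well. This is a contradiction.

If $w\in\langle u\rangle$ and $\bar w\in c$, then $\bar u\in\langle\bar w\rangle\subset c$, contrary to the assumption. This proves the first assertion. For the second, apply the first to the edges one after the other.
\end{proof}

The next proposition will allow us to prescribe a configuration on a finite set by changing only finitely many data.

\begin{prop}\label{prop:finite}
For every finite $F\subset\Gamma$ there are an $N$-orientation $\omega$ and a finite set $R$ of ends such that $R$ contains every end with position in $FK_N$, and every end $u$ with $u\to v$ for some $v\in R\cap\omega$.
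\end{prop}
\begin{proof}
Call an end \emph{terminal} if its position is in $FK_N$. For a consistent set $c$ let $A(c)$ be the set of ends from which a path in $c$ leads to a terminal end; this includes the terminal ends in $c$. Let $R(c)$ consist of the terminal ends and of all $u$ with $u\to v$ for some $v\in A(c)$. Then $R(c)\cap c=A(c)$, and both sets increase with $c$.

Put $c_0=\emptyset$. As long as there is $u_j\in R(c_j)$ whose edge does not meet $c_j$, put
\[ c_{j+1}=c_j\cup\langle\bar u_j\rangle. \]
By Lemma~\ref{lem:extend} the union $c$ of the $c_j$ is closed and consistent. We claim that $A(c)$ is finite. Granting this, $R=R(c)$ is finite. Since it contains the distinct ends $u_j$, the process stops, and then $c$ meets the edge of every end in $R$. Any orientation $\omega\supset c$ satisfies $R\cap\omega=A(c)$, and the proposition follows.

To prove the claim let $w\in A(c)$, say $w\in c_{j+1}\setminus c_j$. There is a chain of implications from $\bar u_j$ to $w$. It avoids $c_j$, because $c_j$ is closed. We continue it inside $c$ to a terminal end and obtain a path
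\[ P:\quad\bar u_j\to\ldots\to w\to\ldots \]
in $c$. As $u_j\in R(c_j)$, there is also a path $u_j\to q_1\to\ldots\to q_r$, $r\geq0$, with $q_i\in c_j$, whose last member is terminal. Reversing it gives $\bar q_r\to\ldots\to\bar q_1\to\bar u_j$.

Suppose that no $q_i$ occurs in $P$. Since $c$ is consistent, $\bar q_r,\ldots,\bar q_1$ followed by $P$ is a path. It passes through $w$ and leads from $FK_N$ to $FK_N$. By Lemma~\ref{lem:paths}(ii) this leaves finitely many possibilities for $w$.

Otherwise let $q=q_i$ be the first member of $P$ which is among $q_1,\ldots,q_r$. It belongs to $A(c)$ and comes after $w$. Then $\bar q_{i-1},\ldots,\bar q_1$, followed by the part of $P$ before $q$, is a path $v_1\to\ldots\to v_l$ through $w$ with
\[ \bar q\to v_1,\qquad v_l\to q. \]
By Lemma~\ref{lem:paths}(iv) we have $\ell(w)<\ell(q)$. The path leads from $g_{\bar q}K_N$ to $g_{\bar q}K_N$, so each $q$ accounts for only finitely many $w$.

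Descending induction on $n$ now shows that $A(c)$ has finitely many members of level $n$, for $n=N,\ldots,1$.
\end{proof}

\section{A Subshift}
Let $\Omega=\{0,1\}^\Gamma$, with the action $(gx)(h)=x(g^{-1}h)$. In addition to the data of the last section, suppose that for each $n\leq N$ we have a finite set $F_n\subset\Gamma$ containing $1$, a finite set $I_n$, and two maps $\alpha_n^{\pm}:\Omega\to I_n$ which depend only on the coordinates in $F_n$. For an end $v=(g,n,\eps)$ put $\alpha_v(x)=\alpha_n^\eps(g^{-1}x)$. This depends only on the restriction of $x$ to $gF_n$. The sets
\[ X_n=\{x\in\Omega:\alpha_v(x)=\alpha_{\bar v}(x)\text{ whenever }\ell(v)\leq n\} \]
are closed and invariant, and $X_0=\Omega$. Put $L_0=\{1\}$ and $L_n=L_{n-1}E_n^{-1}E_n$. We assume
\begin{equation}\label{eq:S}
\alpha_n^{+}(X_{n-1})=\alpha_n^{-}(X_{n-1})=I_n,\qquad K_n\supset F_iL_j\quad(i,j\leq n).
\end{equation}
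For $i\in I_n$ and $\eps=\pm1$ we fix a retraction $\pi_n^{\eps,i}$ of the finite set $\{0,1\}^{E_n}$ onto its non-empty subset
\[ \{y|_{E_n}:y\in X_{n-1},\ \alpha_n^\eps(y)=i\}. \]

Let $\omega$ be an $N$-orientation, let $x_N\in\Omega$, and give each $v\in\omega$ a label $i(v)\in I_{\ell(v)}$. We define $x_{N-1},\ldots,x_0$ successively. For each $v=(g,n,\eps)\in\omega$ put
\[ (g^{-1}x_{n-1})|_{E_n}=\pi_n^{\eps,i(v)}\bigl((g^{-1}x_n)|_{E_n}\bigr), \]
and outside these disjoint sets $gE_n$ let $x_{n-1}$ agree with $x_n$. We call $(x_N,\ldots,x_0)$ a \emph{run} for $\omega$ if the labels satisfy
\begin{equation}\label{eq:run}
i(v)=\alpha_{\bar v}(x_0)\qquad\text{for all }v\in\omega.
\end{equation}
Runs for $n$-orientations are defined in the same way. Translates of runs are runs, and the part $(x_n,\ldots,x_0)$ of a run is a run for the restricted orientation. For $y\in X_N$ the constant sequence $(y,\ldots,y)$ is a run for every $\omega$, because the $\pi_n^{\eps,i}$ are retractions.

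The restriction of $x_{n-1}$ to $hL_{n-1}$ is determined by that of $x_n$ to $hL_n$ and by the labels of the ends of level $n$ with position in $hL_n$. So for fixed $\omega$ we have:
\begin{equation}\label{eq:dep}
\begin{split}
&x_0(h)\text{ depends only on }x_N|_{hL_N}\\
&\text{and on the labels of the $u\in\omega$ with }g_u\in hL_{\ell(u)}.
\end{split}
\end{equation}
By \eqref{eq:S}, the right hand side of \eqref{eq:run} therefore involves only labels of ends $u$ with $u\to v$.

Our last assumption relates $E_n$ and $U_n$ to $F_n$:
\begin{itemize}
\item[(C)] If $(x_{n-1},\ldots,x_0)$ is a run for an $(n-1)$-orientation containing $U_n$, and if $x_{n-1}$ agrees on $E_n$ with a point $y\in X_{n-1}$, then $x_0$ agrees with $y$ on $F_n$.
\end{itemize}
A tower together with data satisfying \eqref{eq:O}, \eqref{eq:S} and (C) for all $n\leq N$ will be called a \emph{system} of height $N$.

\begin{lem}\label{lem:nonempty}
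For every system of height $N$ the set $X_N$ is not empty.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:extend} there is an $N$-orientation $\omega$. Fix $x_N$ and regard \eqref{eq:run} as a set of equations for the labels. Each involves finitely many unknowns. Since $\to$ has no cycle in $\omega$, finitely many of the equations can be solved one after the other, once the labels of all other ends have been fixed arbitrarily. By compactness there is a run.

We show that $x_0\in X_N$. Every edge has an end $v=(g,n,\eps)$ in $\omega$. By construction $g^{-1}x_{n-1}$ agrees on $E_n$ with some $y\in X_{n-1}$ such that $\alpha_n^\eps(y)=i(v)$. Moreover $U_n\subset g^{-1}\omega$. By (C), $g^{-1}x_0$ agrees with $y$ on $F_n$. Hence $\alpha_v(x_0)=i(v)=\alpha_{\bar v}(x_0)$.
\end{proof}

\begin{lem}\label{lem:step}
Let a system of height $N$ be given, and let $\gamma\neq1$. Let $\alpha^{\pm}$ be continuous maps from $\Omega$ to a finite set $I$, both mapping $X_N$ onto $I$. Then the system extends to one of height $N+1$, with $\alpha_{N+1}^\pm=\alpha^\pm$ and with $t_{N+1}$ in the normal closure of $\gamma$.
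\end{lem}
\begin{proof}
Choose a finite set $F_{N+1}=F\ni1$ of coordinates on which both maps depend. Take $\omega$ and $R$ from Proposition~\ref{prop:finite} and put $A=R\cap\omega$. Let $U_{N+1}$ be the set of those ends in $\omega$ whose edge meets $R$, and let
\[ E_{N+1}=FL_N\cup\bigcup_{v\in A}g_{\bar v}F_{\ell(v)}L_N. \]

To verify (C), let $\omega'\supset U_{N+1}$ be an $N$-orientation. Then $R\cap\omega'=A$. Consider two runs for $\omega'$ whose first terms agree on $E_{N+1}$. If $v\in A$, every $u\in\omega'$ with $u\to v$ lies in $A$. The set $A$ is finite and has no cycle, so \eqref{eq:run} and \eqref{eq:dep} show inductively that the two runs have the same labels on $A$. All ends of $\omega'$ with position in $FL_N\subset FK_N$ lie in $A$. So by \eqref{eq:dep} the last terms agree on $F$. Taking one of the two runs to be constant we obtain (C).

Now choose a finite symmetric $K_{N+1}\supset K_N$ large enough for \eqref{eq:O} and \eqref{eq:S}. These requirements do not involve $t_{N+1}$. By Lemma~\ref{lem:paths}(i) the set $K_{N+1}W_NK_{N+1}$ is thin, and Lemma~\ref{lem:normal} provides $t_{N+1}$.
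\end{proof}

\begin{thm}\label{thm:abstract}
A countable group with a thin family is isomorphic to a dense subgroup of the homeomorphism group of the Cantor set.
\end{thm}
\begin{proof}
By (P1) the group is infinite. Fix a continuous surjection $\chi:\Omega\to\ZZ/3\ZZ$. Enumerate the elements $\gamma_1,\gamma_2,\ldots$ of $\Gamma\setminus\{1\}$. Enumerate also the pairs of continuous maps from $\Omega$ to one of the sets $\{1,\ldots,m\}$. Starting from the empty system we apply Lemma~\ref{lem:step} repeatedly.

At step $2j-1$ we use the pair $(\chi,\chi+1)$ and take $t_{2j-1}$ in the normal closure of $\gamma_j$. This is allowed: on $X_1$ we have $\chi(x)=\chi(t_1^{-1}x)+1$, so $\chi$ is onto on every non-empty invariant subset of $X_1$. At step $2j$ we use the $j$-th pair if both of its maps are onto on $X_{2j-1}$, and maps to a one-point set otherwise.

By Lemma~\ref{lem:nonempty} and compactness, $X=\bigcap_nX_n$ is not empty. On $X$ we have
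\[ \alpha_n^+(x)=\alpha_n^-(t_n^{-1}x). \]
Two partitions $(A_i)$ and $(B_i)$ of $X$ into $m$ non-empty clopen sets are given by a pair of maps which extend continuously to $\Omega$. This pair is onto on every $X_n$, so it was used at some step $n$. Then $t_n^{-1}A_i=B_i$ for all $i$.

The space $X$ has at least three points, since $\chi$ is onto. It has no isolated point, since such a point could be mapped onto its complement. So $X$ is a Cantor set and the image of $\Gamma$ in $\Homeo(X)$ is dense. Finally $t_{2j-1}$ acts non-trivially on $X$, and hence so does $\gamma_j$.
\end{proof}

\section{Thin Sets of Matrices}
In this section and the next, $k$ is a local field of characteristic zero, $\GG$ is a connected, split, simple $k$-group of adjoint type, and $\Gamma\subset\GG(k)$ is Zariski dense.

Let $V$ be an irreducible $\GG$-module over $k$ of dimension at least two. We write $[a]$ for the class in $\PP(\End V)$ of a non-zero endomorphism. Suppose that $Z\subset\PP(\End V)$ is a non-empty compact set of classes of rank one, on which $\Gamma$ acts minimally by conjugation, and that:
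\begin{itemize}
\item[(Z1)] for each $[e]\in Z$ there are $u_j\in\Gamma$ such that both $[u_j]$ and $[u_j^{-1}]$ tend to $[e]$;
\item[(Z2)] for each $\gamma\in\Gamma\setminus\{1\}$ there is $[e]\in Z$ with $e\gamma e\neq0$.
\end{itemize}
We shall construct a thin family from these data.

The Zariski closure of $Z$ is the closure of a $\GG$-orbit, so it is irreducible. A non-empty open subset of $Z$ has finitely many translates covering $Z$. Hence it is Zariski dense in $Z$.

We fix a basis of $V$ and use the euclidean norm if $k$ is archimedean, the maximum norm otherwise. Put
\[ \kappa(g)=\|{\textstyle\bigwedge^2}g\|\,/\,\|g\|^2. \]
For vectors $p\neq0$ and $q$, the norm of $p\wedge q$ is $\|p\|$ times the distance of $q$ from the line $kp$. Applying this to $gp$ and $gq$ we see that, for $a\in\End V$, invertible $g$ and $\|p\|=1$,
\begin{equation}\label{eq:wedge}
agp=0\quad\text{implies}\quad\|ag\|\,\|gp\|\leq\|a\|\,\|{\textstyle\bigwedge^2}g\|.
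\end{equation}

We use the following theorem of Guivarc'h \cite{Guivarch}, proved for all local fields in \cite[Theorem 14.1]{BQ}. Let $\mu$ be a probability measure on $\mathrm{GL}(V)$ with a finite exponential moment. Suppose that its support generates a semigroup which is strongly irreducible and has a projective limit of rank one. Then there are $C,\beta>0$ such that the stationary measure on $\PP(V)$ gives mass at most $Cr^\beta$ to $\{[p]:|\varphi(p)|\leq r\|\varphi\|\|p\|\}$, for all $\varphi\in V^*\setminus\{0\}$ and $r>0$.

Choose $\mu$ on $\Gamma$ with full support and a finite exponential moment, and let $\nu$ be a $\mu$-stationary probability measure on $Z$. Translates of $\nu$-null sets are null. The two maps sending $[p\otimes\varphi]$ to $[p]$ and to $[\varphi]$ carry $\nu$ to stationary measures. The theorem applies to $V$ and to $V^*$, by (Z1) and because subgroups of finite index in $\Gamma$ are Zariski dense. We obtain $C,\beta>0$ such that, for all $a\neq0$ and $r>0$,
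\begin{equation}\label{eq:holder}
\nu\bigl\{[e]:\min(\|ae\|,\|ea\|)\leq r\|a\|\|e\|\bigr\}\leq Cr^\beta.
\end{equation}

For $S\subset\Gamma$ let $\partial S$ be the compact set of all limits of norm one of sequences $\lambda_js_j$, with $\lambda_j\in k$ and pairwise distinct $s_j\in S$. We declare $S$ to be thin if
\begin{itemize}
\item[(T1)] $\sum_{s\in S}\kappa(s)^\beta<\infty$;
\item[(T2)] for $\nu$-almost every $[e]$, both $ae$ and $ea$ are non-zero for all $a\in\partial S$.
\end{itemize}
By (T1) the elements of $\partial S$ have rank one.

\begin{prop}\label{prop:thin}
These sets form a thin family.
\end{prop}
\begin{proof}
Finite sets and subsets of thin sets are thin. If $S$ is thin and $K$ is finite then $KSK$ is thin, because translates of null sets are null. It remains to find a partner for a thin set $S\ni1$.

\emph{Choice of $t$.} The classes $[e]$ with the property in (T2) form a non-empty open subset of $Z$. Let $O$ be a non-empty open set with closure inside it. As $\partial S$ is compact and consists of matrices of rank one, there is a finite set $S'\subset S$, containing $1$, such that $\|ese'\|/(\|e\|\|s\|\|e'\|)$ has a positive lower bound for $[e],[e']\in O$ and $s\in S\setminus S'$.

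Since $O$ is Zariski dense in $Z$, by (Z2) there is $[e_+]\in O$ with $e_+se_+\neq0$ for all $s\in S'\setminus\{1\}$. Next there is $[e_-]\in O$ with the same property and with $e_+se_-\neq0\neq e_-se_+$ for all $s\in S'$. Here we use that each of the last conditions is satisfied somewhere on $Z$, by the irreducibility of $V$. Write $e_\pm=p_\pm\otimes\varphi_\pm$ with factors of norm one. For some $0<c\leq1$ we now have
\begin{equation}\label{eq:trans}
|\varphi_\delta(sp_{\delta'})|\geq c\|s\|\qquad(s\in S,\ \delta,\delta'=\pm),
\end{equation}
except when $s=1$ and $\delta=\delta'$.

Let $u_j^\pm$ be sequences for $e_\pm$ as in (Z1). Then $[u_j^+u_j^-]$ tends to $[e_+e_-]=[p_+\otimes\varphi_-]$, and the classes of the inverses tend to $[p_-\otimes\varphi_+]$. We take $t=u_j^+u_j^-$ with $j$ large. Then there are scalar multiples $\tau_\eps$ of $t^\eps$ with
\[ \|\tau_\eps-p_\eps\otimes\varphi_{-\eps}\|\leq c^2/8, \]
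and $\kappa_0=\max(\kappa(t),\kappa(t^{-1}))$ is as small as we please. From now on we write reduced words with $t$ in place of $z$.

\emph{Norms of words.} Put $\theta=c^2/3$. We claim that, whenever $w$ and $wt^\eps s$ are reduced words,
\begin{equation}\label{eq:norm}
\|wp_\eps\|\geq\tfrac c2\|w\|,\qquad\|wt^\eps s\|\geq\theta\,\|w\|\,\|t^\eps\|\,\|s\|.
\end{equation}
For $w\in S$ the first inequality follows from \eqref{eq:trans}. Assume it for $w$ and $\eps$, scale $w$ and $s$ to norm one, and put $\rho=\|wp_\eps\|\geq c/2$. Then
\[ \|w\tau_\eps s-(wp_\eps)\otimes(\varphi_{-\eps}s)\|\leq c^2/8\leq\rho c/4. \]
So $\|w\tau_\eps s\|\leq5\rho/4$. If $t^{\eps'}$ may follow $wt^\eps s$ in a reduced word, then \eqref{eq:trans} gives $\|w\tau_\eps sp_{\eps'}\|\geq3\rho c/4$. This proves the first inequality for the longer word. The choice $\eps'=\eps$ is always allowed, so $\|w\tau_\eps s\|\geq3c^2/8$. As $\|\tau_\eps\|\leq9/8$, the second inequality follows.

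For a reduced word $w$ of length $|w|=r$ with coefficients $s_i$, \eqref{eq:norm} and the submultiplicativity of $\|\bigwedge^2\cdot\|$ give
\[ \kappa(w)\leq(\theta^{-2}\kappa_0)^r\prod_{i=0}^r\kappa(s_i). \]
Let $M$ be the sum in (T1). If $\kappa_0$ is small enough then, summing over reduced words,
\begin{equation}\label{eq:sum}
\sum_{|w|\geq1}\bigl(\theta^{-|w|}\kappa(w)\bigr)^\beta\leq M\sum_{r\geq1}\bigl(2M(\theta^{-3}\kappa_0)^\beta\bigr)^r<1.
\end{equation}
Since $\kappa(1)=1$ and $\kappa>0$ on $\Gamma$, this proves (P1) and (P2). It also proves (T1) for the set $W$ of values of all reduced words.

\emph{Limits of words.} It remains to check (T2) for $W$. Let $a\in\partial W$ be a limit of multiples of distinct words $w_j$, and suppose that $ap=0$, where $[p\otimes\varphi]\in Z$ and $\|p\|=1$. A \emph{tail} of a word is a final part $t^{\eps_i}s_i\cdots t^{\eps_r}s_r$, possibly empty. Reading the words from the right and passing to a subsequence, we are in one of two cases.

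In the first case the words have a common tail $\sigma$, and the coefficients $s^{(j)}$ preceding it are pairwise distinct. Write $w_j=g_js^{(j)}\sigma$. By \eqref{eq:norm} we have $\|g_js^{(j)}\|\geq\theta\|g_j\|\|s^{(j)}\|$. Hence $a=a'b\sigma$ for some $a'\in\End V$ and $b\in\partial S$. Since $b$ has rank one and $a\neq0$, we get $b\sigma p=0$. Thus $[p\otimes\varphi]$ lies in one of countably many translates of the null set in (T2) for $S$.

In the second case, for each $r$ all but finitely many of the words have the same tail $\sigma_r$ of length $r$. By \eqref{eq:norm} we have $a=a_r\sigma_r$ with $\|a_r\|\|\sigma_r\|\leq\theta^{-r}$. Then \eqref{eq:wedge} gives
\[ \|\sigma_rp\|\leq\theta^{-r}\kappa(\sigma_r)\|\sigma_r\|\qquad\text{for all }r. \]
By \eqref{eq:holder}, \eqref{eq:sum} and the Borel--Cantelli lemma, the classes $[p\otimes\varphi]$ satisfying such an inequality for infinitely many reduced words form a null set.

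The two null sets do not depend on $a$. So for almost every $[e]$ we have $ae\neq0$ for all $a\in\partial W$. The estimates \eqref{eq:holder} and \eqref{eq:trans} are symmetric under transposition, and the same argument for the transposed words gives $ea\neq0$.
\end{proof}

\section{Transversality}
We now look for a set $Z$ as above. Let $V_{\rm long}$ be the adjoint module. If there are two root lengths, let $V_{\rm short}$ be the irreducible module whose highest weight is the highest short root. Each of these modules $V$ carries a non-degenerate invariant bilinear form $B$. Working over an algebraic closure, let $\mathcal O$ be the $\GG$-orbit of a highest weight vector and put
\[ D(V)=\{g\in\GG:B(gv,v)=0\text{ for all }v\in\mathcal O\}. \]
This set is Zariski closed, is invariant under conjugation, and contains $1$.

\begin{prop}\label{prop:Z}
Suppose that $\Gamma$ is not relatively compact in $\GG(k)$ and that $\Gamma\cap D(V)=\{1\}$ for one of these modules. Then $\Gamma$ has a thin family.
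\end{prop}
\begin{proof}
Let $\Sigma$ be the closure of $k\Gamma$ in $\End V$. It is a semigroup. Let $m$ be the least rank of a non-zero element of $\Sigma$, and $\Sigma_m$ the set of its elements of rank $m$. As $\Gamma$ is unbounded in $\mathrm{SL}(V)$, we have $m<\dim V$.

Let $Y$ be the set of those limits $([a],[b])$ of sequences $([g_j],[g_j^{-1}])$, $g_j\in\Gamma$, for which $a$ and $b$ have rank $m$, the same image and the same kernel. It is compact and invariant under conjugation. To see that it is not empty, start with any limit $([a],[b])$ in which $a$ has rank $m$. By irreducibility and Zariski density there is $h\in\Gamma$ with $ahb\neq0\neq ah^{-1}b$. The sequence $g_jhg_j^{-1}$ yields the pair $([ahb],[ah^{-1}b])$, whose members have rank $m$ and the same image. Repeating this step once, we get the same kernel too. For a pair in $Y$ the product $ab$ is a singular scalar matrix, so $ab=0$ and $a^2=0$. Fix a minimal non-empty compact invariant subset $Y_0\subset Y$.

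For $\gamma\in\Gamma\setminus\{1\}$ there is a pair in $Y_0$ with $a\gamma a\neq0$. Indeed, suppose not, and fix one pair in $Y_0$. The relation $\gamma P\subset Q$ holds on the $\Gamma$-orbit of $(P,Q)=(\operatorname{im}a,\ker a)$. Hence it holds on the Zariski closure of the $\GG$-orbit in the product of two Grassmannians. By Borel's fixed point theorem this closure contains a pair $(P,Q)$ fixed by a Borel subgroup. Both $P$ and $Q^\perp$ then contain the highest weight vector $v$. So $B(\gamma gv,gv)=0$ for all $g\in\GG$, and $\gamma\in D(V)$, a contradiction.

We pass to rank one by the usual exterior power construction. Let $H\subset\bigwedge^mV$ be spanned by the lines $\bigwedge^m(\operatorname{im}a)$, $a\in\Sigma_m$. Let $H_0\subset H$ consist of the vectors killed by all $\bigwedge^ma$, $a\in\Sigma_m$. Both spaces are invariant under $\Gamma$, hence under $\GG$ and $\bigwedge^m\Sigma$. For $a,a'\in\Sigma_m$ there is $g\in\Gamma$ with $a'ga\in\Sigma_m$, and then $\bigwedge^m(a'g)$ maps the line of $a$ onto the line of $a'$. So none of these lines lies in $H_0$, and each $a\in\Sigma_m$ induces an endomorphism $e_a$ of rank one of $V'=H/H_0$. It also follows that an invariant subspace of $H$ not contained in $H_0$ contains one of the lines, and then all. Thus $V'$ is irreducible.

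For a pair in $Y_0$ we have $[e_a]=[e_b]$ and $e_a^2=0$; in particular $\dim V'\geq2$. The set $Z$ of these classes is a continuous equivariant image of $Y_0$, so it is compact and minimal. It satisfies (Z1). If $a\gamma a\neq0$ then $a\gamma a\in\Sigma_m$, whence $e_a\gamma e_a\neq0$. This is (Z2), and Proposition~\ref{prop:thin} applies.
\end{proof}

\begin{lem}\label{lem:small}
An element of $D(V_{\rm long})$ lies in a maximal torus and is killed by all long roots. In particular it is trivial in types $A$, $D$, $E$, and it has order at most three in the other types. An element of $D(V_{\rm short})$ is unipotent, and the closure of its conjugacy class contains no short root element.
\end{lem}
\begin{proof}
Let $V$ be one of the two modules, $T$ a maximal torus, $\alpha$ a root of the corresponding length, and $G_\alpha$ the subgroup generated by the root groups of $\pm\alpha$. Weight vectors $v_{\pm\alpha}$ lie in $\mathcal O$, and $B(v_\alpha,v_{-\alpha})\neq0$. The $TG_\alpha$-orbit of the line of $v_\alpha$ is a projective line, on which $G_\alpha$ is doubly transitive. So two distinct points of it are never orthogonal. An element of $D(V)\cap TG_\alpha$ therefore acts trivially on it. This has two consequences. If $s\in T\cap D(V)$, then $\alpha(s)=1$. For such $s$ and a non-trivial root element $u_\alpha$, the product $su_\alpha$ is not in $D(V)$.

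Let $g=su\in D(V)$ be a Jordan decomposition, with $s\in T$. The closure of the conjugacy class of $g$ contains $s$. Hence $s$ is killed by all roots of the given length. The short roots generate the root lattice, so for $V_{\rm short}$ we get $s=1$, and the last assertion follows.

Now let $V=V_{\rm long}$ and suppose that $u\neq1$. The connected centraliser of $s$ contains $u$, $T$ and all long root groups. Since the long roots span the root space, it is semisimple, and the highest root of each of its simple factors is long in $\GG$. Nilpotent orbits are cones. So by Borel's fixed point theorem the closure of the orbit of $\log u$ under this centraliser contains a root vector for one of these highest roots $\alpha$. Then $su_\alpha\in D(V)$, which is impossible. Thus $g=s$. Finally, twice a short root (three times in type $G_2$) is an integral combination of long roots. This gives the bound on the order.
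\end{proof}

\begin{lem}\label{lem:identity}
If $\Gamma$ contains non-trivial elements $s\in D(V_{\rm long})$ and $u\in D(V_{\rm short})$, then it has a mixed identity.
\end{lem}
\begin{proof}
In types $C_n$ $(n\geq2)$, $F_4$ and $G_2$, the closure of a non-trivial unipotent class contains the short root elements, unless the class is that of the long root elements. See \cite[\S6.2]{CM} and \cite[\S13.4]{Carter}. In these types $u$ is therefore a long root element. Any conjugate of it is $\exp v$ with $v$ in the orbit $\mathcal O$ of the adjoint module, and $B(sv,v)=0$. Two Borel subgroups share a maximal torus, so $v$ and $sv$ are root vectors for one torus. Their roots are not opposite. Hence $\exp v$ and $\exp sv$ lie in one maximal unipotent subgroup. On the other hand $zuz^{-1}$ and $szuz^{-1}s^{-1}$ freely generate a subgroup of $\Gamma\ast\langle z\rangle$. A sufficiently long iterated commutator of these two elements is a mixed identity.

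In type $B_n$ the module $V_{\rm short}$ is the standard module of $\mathrm{SO}_{2n+1}$, and $\mathcal O$ consists of the non-zero isotropic vectors. The quadratic form $B(uv,v)$ vanishes on them, so $u+u^{-1}$ is scalar. As $u$ is unipotent, $u+u^{-1}=2$. By Lemma~\ref{lem:small} each conjugate of $s$ has the form $-r_w$, where $r_w$ is the reflection in a non-isotropic vector $w$. We have $B(uw,w)=B(w,w)$, hence
\[ r_{uw}(w)=w-2uw=-u^2w,\qquad r_{uw}r_wr_{uw}=r_{u^2w}. \]
With $a_j=u^jzsz^{-1}u^{-j}$, the non-trivial word $a_1a_0a_1a_2^{-1}$ is a mixed identity.
\end{proof}

\section{Density in the Homeomorphism Group}
\begin{thm}\label{thm:main}
Let $\GG$ be a connected, absolutely simple algebraic group of adjoint type over a field $k$ of characteristic zero, and let $\Gamma\subset\GG(k)$ be countable and Zariski dense. Assume either that $\Gamma$ is finitely generated, or that $k$ is local and $\Gamma$ is not relatively compact. Then $\Gamma$ is isomorphic to a dense subgroup of the homeomorphism group of the Cantor set if and only if it has no mixed identity.

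This is the case if $\GG$ has type $A$, $D$ or $E$, and also if $\Gamma$ has no element of order two or three.
\end{thm}

The necessity of the condition holds for all linear groups, and we prove it first.

\begin{lem}\label{lem:free}
Let $X$ be the Cantor set and $\Gamma\subset\Homeo(X)$ a countable dense subgroup which is linear. Then the fixed point set of each $\gamma\neq1$ has empty interior, and $\Gamma$ has no mixed identity.
\end{lem}
\begin{proof}
Suppose that some $\gamma\neq1$ is supported in a proper clopen set. By density every non-empty clopen set $A$ supports a conjugate $a$ of $\gamma$. It also supports a conjugate $b$ not commuting with $a$: take $b$ supported in a clopen set which $a$ moves off itself. Using disjoint sets $A_1,A_2,\ldots$ we get elements $a_i,b_i$ such that $a_i$ commutes with $b_j$ exactly if $i\neq j$. In a faithful representation the matrices $a_i$ are then linearly independent, which is impossible.

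So the points with trivial stabiliser form a dense $G_\delta$-set. The rest is the usual ping-pong argument, compare \cite{Ozawa}. Let a reduced word of positive length be given, with coefficients in a finite symmetric set $S\ni1$. Choose points $x,x_+,x_-$ with trivial stabilisers in distinct orbits. Choose clopen neighbourhoods $A_\pm$ of $x_\pm$ which avoid $Sx$, and such that $sA_\delta\cap A_{\delta'}=\emptyset$ for $s\in S$, unless $s=1$ and $\delta=\delta'$. There is $t\in\Gamma$ with $t(X\setminus A_-)=A_+$. The value of the word at $t$ maps $x$ into $s_0A_{\eps_1}$, so it is not trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a finite extension of $k$ we may assume that $\GG$ is split. If $\Gamma$ is finitely generated, its matrix entries in a Chevalley basis form an infinite subset of a finitely generated integral domain. By \cite[Lemma 2.1]{BG} such a domain embeds in a local field so that the given infinite subset becomes unbounded. The embedding preserves Zariski density. So in both cases we may assume that $k$ is local and $\Gamma$ is not relatively compact.

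Under either assumption in the last sentence of the theorem, Lemma~\ref{lem:small} gives $\Gamma\cap D(V_{\rm long})=\{1\}$. If there are two root lengths and $\Gamma$ has no mixed identity, then Lemma~\ref{lem:identity} gives $\Gamma\cap D(V)=\{1\}$ for one of the two modules. In all these cases $\Gamma$ has a thin family by Proposition~\ref{prop:Z}, and Theorem~\ref{thm:abstract} provides the embedding. The converse is Lemma~\ref{lem:free}.
\end{proof}

\begin{cor}\label{cor:lattice}
The groups $\PSL_n(\ZZ)$, $n\geq2$, embed densely in the homeomorphism group of the Cantor set. So does every torsion free irreducible lattice in a non-trivial connected centre free semisimple Lie group without compact factors.
\end{cor}
\begin{proof}
The first groups are Zariski dense in $\mathrm{PGL}_n$. A lattice of the second kind is finitely generated and projects injectively to each simple factor. Its image is Zariski dense by Borel's density theorem.
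\end{proof}

\begin{cor}
A finitely generated linear group in characteristic zero either is virtually solvable or has a subgroup of finite index which maps onto a dense subgroup of the homeomorphism group of the Cantor set.
\end{cor}
\begin{proof}
If the group is not virtually solvable, the identity component of its Zariski closure has a simple quotient of adjoint type. By Selberg's lemma a subgroup of finite index maps onto a torsion free Zariski dense subgroup of this quotient.
\end{proof}

\begin{rem}
For $n\geq2$ the group $\mathrm{PSp}_{2n}(\ZZ)$ has no dense embedding, although its torsion free subgroups of finite index have one. Indeed, let $s$ act as $-1$ on one hyperbolic plane and as $1$ on its complement, and let $u$ be a transvection. Every vector $v$ is orthogonal to $sv$, so the commutator of $zuz^{-1}$ and $szuz^{-1}s^{-1}$ is a mixed identity.
\end{rem}

\begin{rem}
The actions of Corollary~\ref{cor:lattice} are minimal on $m$-tuples of distinct points for every $m$. The case $m=2$ shows that their only Hausdorff factors are the space itself and the point. They are also extremely proximal, and topologically free by Lemma~\ref{lem:free}. Pulling back clopen sets along an orbit, as in \cite[Proposition 11]{Harpe}, one sees that these lattices are Powers groups.
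\end{rem}

\end{document}
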